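\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ridout}{Ridout's Theorem}
\newtheorem*{subspace}{Subspace Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\lc}{\lceil}
\newcommand{\rc}{\rceil}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Transcendence in the Cantor sets of contracted rotations]
{A short proof of transcendence in the Cantor sets of contracted rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J91, 37E05}

\begin{abstract}
Bugeaud, Kim, Laurent and Nogueira showed that $0$ and $1$ are the only algebraic
points of the Cantor set attached to a contracted rotation of slope $1/b$.
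We deduce this from Ridout's theorem by a short count, which rests on the inequality
$2<\sqrt5$. Neither the Subspace Theorem nor the combinatorics of Sturmian words is needed.
In a separate section, we give a short proof of their linear independence
criterion for Sturmian numbers.
\end{abstract}

\maketitle

\section{Introduction and results}

Mahler \cite{Mah} asked whether an irrational algebraic number can be written in base $3$
with the digits $0$ and $2$ only, that is, whether it can lie in the middle-third Cantor set.
The answer is not known. The corresponding question has, however, been settled for the
Cantor sets which attract the orbits of certain piecewise affine maps, and the purpose of this
note is to give a simple proof of that result.

We write $\lf x\rf$, $\lc x\rc$ and $\{x\}$ for the floor, the ceiling and the fractional part
of a real number $x$, and $\|x\|$ for its distance to $\Z$. We put $I=[0,1)$.

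\begin{definition}
For $0<\lambda<1$ and $1-\lambda<\delta<1$, the \emph{contracted rotation}
$f=f_{\lambda,\delta}\colon I\to I$ is given by $f(x)=\{\lambda x+\delta\}$.
The closure of $\bigcap_{n\ge1}f^n(I)$ is denoted by $C_{\lambda,\delta}$.
\end{definition}

Given $\lambda$ and an irrational number $\theta$ in $(0,1)$, the map $f$ has rotation number
$\theta$ precisely when $\delta$ equals
\begin{equation}\label{delta}
\delta(\lambda,\theta)=(1-\lambda)\Bigl(1+\sum_{k\ge1}
\bigl(\lf (k+1)\theta\rf-\lf k\theta\rf\bigr)\lambda^k\Bigr),
\end{equation}
and $C_{\lambda,\delta}$ is then a Cantor set with endpoints $0$ and $1$; see \cite{LN,BKLN}.
These facts serve only as background, since we take \eqref{delta} as a definition.
The main theorem of Bugeaud, Kim, Laurent and Nogueira \cite{BKLN} is the following.

\begin{theorem}\label{main}
Let $b\ge2$ be an integer and let $\theta\in(0,1)$ be irrational. For $\lambda=1/b$ and
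$\delta=\delta(\lambda,\theta)$, all the points of $C_{\lambda,\delta}\setminus\{0,1\}$
are transcendental.
\end{theorem}

In \cite{BKLN}, a point of $C_{\lambda,\delta}$ is expressed through the difference of two
Sturmian numbers. These two numbers and $1$ are then shown to be linearly independent over
$\overline\Q$, by a close study of the prefixes of Sturmian words and the $p$-adic Subspace Theorem.
Luca, Ouaknine and Worrell \cite{LOW2} (see also \cite{LOW1,KLOSW}) found a shorter argument,
valid for every algebraic $\lambda$. It also passes through linear independence, and it uses the
Subspace Theorem over number fields together with a result of Lenstra on lacunary polynomials.

Our starting point is that the point should not be split in two. Its own base-$b$ digits are $0$ and
$b-1$, and they record the visits of $\{n\theta\}$ to an interval (Lemma~\ref{digits}).
For $b=3$, in particular, $C_{\lambda,\delta}$ is a subset of the middle-third Cantor set.
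Theorem~\ref{main} thus reduces to the next statement, which is due to Adamczewski and
Cassaigne \cite{AC} and which we prove in full.

\begin{theorem}\label{coding}
Let $b\ge2$ be an integer and $\theta$ an irrational number. Let $J$ be an arc of $\R/\Z$
(open, closed or half-open) of length strictly between $0$ and $1$. Put $u_n=1$ if
$n\theta$ lies in $J$ modulo one, and $u_n=0$ otherwise. Then $\sum_{n\ge1}u_nb^{-n}$ is
transcendental.
\end{theorem}

As in \cite{AC}, we follow the idea of Ferenczi and Mauduit \cite{FM}: Ridout's theorem applies once
$u_{n+q}=u_n$ holds for $(1+\eps)q$ consecutive indices $n=O(q)$. We find such indices
by counting. The equality can fail only when $n\theta$ is close to one of the two endpoints of $J$,
and the failures have frequency $2\|q\theta\|$. By Hurwitz's theorem, this is less
than $2/(\sqrt5\,q)$ for infinitely many $q$, and the mean distance between failures then exceeds
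$(\sqrt5/2)\,q$. No case distinction on the partial quotients of $\theta$ or on the position of $J$
is required.

Comparing a coding with its shift by $q$ is a known device; see \cite{LOW1,LOW2} and
\cite[Section~7]{Ng2}. Pires \cite{Pi} has applied \cite{FM,AC} to the parameter $\delta$ of a
contraction of slope $1/2$. We have not found in the literature the reduction of
Theorem~\ref{main} to Theorem~\ref{coding}, nor the above use of Hurwitz's constant.

The proof of Theorem~\ref{main} is complete at the end of Section~4. It bypasses the linear
independence criterion of \cite{BKLN}, which is of interest in itself. For that reason we
prove the criterion in Section~5, in the general form obtained in \cite{LOW1,LOW2}.

A Sturmian word of slope $\theta$ and intercept $\rho$ is a sequence $(g(n+1)-g(n))_{n\ge0}$, where
$g$ is one of the functions $n\mapsto\lf n\theta+\rho\rf$ and $n\mapsto\lc n\theta+\rho\rc$.
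For $0<|\lambda|<1$, we attach to it the numbers
\begin{equation}\label{h}
h=\sum_{n\ge0}g(n)\lambda^n,\qquad
\xi=\sum_{n\ge0}\bigl(g(n+1)-g(n)\bigr)\lambda^{n+1}=(1-\lambda)h-g(0).
\end{equation}

\begin{theorem}\label{indep}
Let $\lambda$ be algebraic with $0<|\lambda|<1$ and let $\theta\in(0,1)$ be irrational.
Let $\xi_1,\dots,\xi_k$ be attached to Sturmian words of slope $\theta$ and intercepts
$\rho_1,\dots,\rho_k$. Then $1,\xi_1,\dots,\xi_k$ are linearly independent over $\overline\Q$
if and only if $\rho_i-\rho_j\notin\Z\theta+\Z$ for all $i\ne j$.
\end{theorem}

Theorem~2 of \cite{BKLN} is the case $\lambda=1/b$, $k=2$, $\rho_1=\theta$, because replacing the
letters $0,1$ by two other distinct digits changes each $\xi_i$ by an invertible rational affine map.

The condition on the intercepts is clearly necessary. If $\rho'=\rho+l\theta+l'$ with $l,l'\in\Z$,
then the corresponding functions satisfy $g'(n)=g(n+l)+l'$ for all large $n$, up to an additive
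constant $\pm1$ if one is a floor and the other a ceiling. Hence
\begin{equation}\label{shift}
h'-\lambda^{-l}h\in\Q(\lambda).
\end{equation}

\section{A combinatorial property of codings of rotations}

Let $(u_n)_{n\ge1}$ be as in Theorem~\ref{coding}.

\begin{lemma}\label{rep}
For infinitely many positive integers $q$, there are integers $r$ and $s$ with
$0\le r\le 39q$ and $s\ge 21q/20$ such that
$$
u_{n+q}=u_n\qquad\text{for } r<n\le r+s .
$$
\end{lemma}

\begin{proof}
By Hurwitz's theorem \cite[Theorem~193]{HW}, there are infinitely many reduced fractions $p/q$ for which
$\eta=q\theta-p$ satisfies $|\eta|<1/(\sqrt5\,q)$. Take one with $q\ge240$, and consider in $\R/\Z$ the arcs
$$
A_j=\{\,jp/q+t\eta \;:\; 0\le t\le 40\,\},\qquad 1\le j\le q .
$$
Their common length is $40|\eta|<18/q<1$. Since $p$ and $q$ are coprime, they are the translates of a single arc
by $0,1/q,\dots,(q-1)/q$. Hence every point of $\R/\Z$ lies on at most $18$ of them.

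Since $n\theta=np/q+(n/q)\eta$, the points $j\theta,(j+q)\theta,\dots,(j+39q)\theta$ lie on $A_j$,
in this order. Therefore the number of changes of value in the sequence
$$
u_j,\ u_{j+q},\ \dots,\ u_{j+39q}
$$
is at most the number of endpoints of $J$ on $A_j$. Summing over $j$, we see that
$u_{n+q}\ne u_n$ for at most $2\cdot18=36$ integers $n$ in $[1,39q]$. The other integers
of $[1,39q]$ form at most $37$ blocks of consecutive integers. The longest block, say $r+1,\dots,r+s$, has length
$$
s\ge\frac{39q-36}{37}\ge\frac{21q}{20},
$$
where the last inequality holds because $q\ge240$.
\end{proof}

\section{Proof of Theorem 2}

For a positive integer $N$, let $N^*=N\prod_{\ell\mid b}|N|_\ell$ be its largest divisor
coprime to $b$; here $\ell$ runs through the prime factors of $b$. We use the following classical
extension of Roth's theorem \cite{Ri}; see also \cite[Section~6.2]{BG}.

\begin{ridout}
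Let $\xi$ be a real irrational algebraic number and let $\eps>0$. Only finitely many rational
numbers $m/N$, with $N\ge1$, satisfy
$$
\Bigl|\xi-\frac mN\Bigr|<\frac1{N^*\,N^{1+\eps}} .
$$
\end{ridout}

The fraction $m/N$ need not be reduced, since reducing it increases neither $N$ nor $N^*$.

Put $\xi=\sum_{n\ge1}u_nb^{-n}$. For every $d\ge1$, the multiples of $d\theta$ are dense modulo one,
so $(u_{nd})_{n\ge1}$ takes both values $0$ and $1$ infinitely often. Thus $(u_n)$ is not
ultimately periodic, and $\xi$ is irrational.

Let $q,r,s$ be as in Lemma~\ref{rep} and set $N=b^{r+q}-b^r$, so that $N^*<b^q$ and $N<b^{40q}$.
There is an integer $m$ such that
$$
N\xi-m=\sum_{j\ge1}(u_{r+j+q}-u_{r+j})\,b^{-j}.
$$
The first $s$ terms of this series vanish, whence
$$
|N\xi-m|\le b^{-s}\le b^{-q}\,b^{-q/20}<\frac1{N^*\,N^{1/800}} .
$$
As $q$ grows, the fractions $m/N$ tend to the irrational number $\xi$, so infinitely many of them are
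distinct. By Ridout's theorem, $\xi$ is transcendental. \qed

\section{Proof of Theorem 1}

We use the function $\phi$ which links $f$ to the rotation by $\theta$. It comes from \cite{Co,LN} and
is also used in \cite{BKLN}. The few properties that we need are checked directly.

\begin{lemma}\label{digits}
Let $\lambda,\theta\in(0,1)$ with $\theta$ irrational, and let $\delta=\delta(\lambda,\theta)$.
Every $z$ in $C_{\lambda,\delta}\setminus\{0,1\}$ can be written as
$$
z=(1-\lambda)\sum_{n\ge1,\ \{n\theta\}\in J}\lambda^{n-1},
$$
where $J=[0,y)$ or $J=[0,y]$ for some $y$ with $0<y<1$.
\end{lemma}

\begin{proof}
The weights $w_n=(1-\lambda)\lambda^{n-1}$, $n\ge1$, have sum $1$. For real $y$, set
$$
\phi(y)=\sum_{n\ge1}w_n\bigl(\lf y-n\theta\rf-\lf-n\theta\rf\bigr).
$$
Then $\phi(0)=0$ and $\phi(y+1)=\phi(y)+1$, while \eqref{delta} says that $\phi(\theta)=\delta$.
For $y$ in $I$, we have
\begin{equation}\label{phi}
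\phi(y)=\sum_{\{n\theta\}\le y}w_n\in I .
\end{equation}
Consequently $\{\phi(y)\}=\phi(\{y\})$ for every real $y$. Again for $y$ in $I$,
$$
\phi(y+\theta)-\phi(\theta)
=\sum_{n\ge1}w_n\bigl(\lf y-(n-1)\theta\rf-\lf-(n-1)\theta\rf\bigr)=\lambda\phi(y),
$$
because the first term is zero and $w_{n+1}=\lambda w_n$. Thus $f(\phi(y))=\phi(\{y+\theta\})$, and
$f$ maps $\phi(I)$ into itself.

We claim that, for every $x$ in $f^n(I)$, some $a$ in $\phi(I)$ satisfies $0\le x-a<\lambda^n$.
For $n=0$, take $a=0$. Suppose that $a$ works for $x$ at rank $n$, and write
$f(x)=\{f(a)+\lambda(x-a)\}$. If $f(a)+\lambda(x-a)<1$, then $f(a)$ works for $f(x)$ at rank $n+1$.
Otherwise $f(x)<\lambda(x-a)$, and $0$ works. This proves the claim, which shows that
$C_{\lambda,\delta}$ lies in the closure of $\phi(I)$.

Hence $z=\lim\phi(y_i)$ for a sequence $(y_i)$ in $I$, which we may take to be monotone, with limit $y$.
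The intervals $[0,y_i]$ increase or decrease to an interval $J$ equal to $[0,y)$ or $[0,y]$,
and \eqref{phi} gives $z=\sum_{\{n\theta\}\in J}w_n$. The values $y=0$ and $y=1$ would give $z=0$ and $z=1$.
\end{proof}

For $\lambda=1/b$, the lemma reads $z=(b-1)\sum_{n\ge1}u_nb^{-n}$, with $(u_n)$ as in
Theorem~\ref{coding}. So $z$ is transcendental, and Theorem~\ref{main} follows. \qed

\section{Proof of Theorem 3}

This section is not used in the proof of Theorem~\ref{main}. As in \cite{LOW1,LOW2}, the positions at which
the words differ from their shifts supply the variables for the Subspace Theorem. We then argue as Corvaja and
Zannier \cite{CZ} do for lacunary series; the link between the two methods is pointed out in \cite{Ng1}.
The simplification over \cite{LOW2} is that the whole algebraic part goes into a single variable.
The linear relation that we obtain is then impossible for reasons of size alone, and Lenstra's result is not needed.

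Assume that $\rho_i-\rho_j\notin\Z\theta+\Z$ for $i\ne j$, and let $g_i,h_i$ correspond to $\xi_i$ as in \eqref{h}.
Let $p/q$ run through the convergents of $\theta$ with $0<\eta=q\theta-p<1/2$. The integer
$g_i(n+q)-g_i(n)-p$ equals $0$ or $1$. Let $E_i$ be the set of $n\ge0$ for which it equals $1$, and let
$m_1<m_2<\cdots$ be the elements of $E_1\cup\dots\cup E_k$. All these objects depend on $q$.

\begin{lemma}\label{gaps}
The sets $E_i$ are infinite, and they are pairwise disjoint when $q$ is large. Moreover,
$\min_j(m_{j+1}-m_j)$ tends to infinity with $q$, and $m_{kM+1}\ge Mq$ for every integer $M\ge1$.
\end{lemma}

\begin{proof}
We have $n\in E_i$ exactly when $n\theta+\rho_i$ lies, modulo one, in $[-\eta,0)$ (for a floor) or in
$(-\eta,0]$ (for a ceiling). So $E_i$ is infinite, and for $n\in E_i$ and $n'\in E_j$ we get
$$
\|(n-n')\theta+\rho_i-\rho_j\|\le\eta,
$$
with strict inequality if $i=j$. When $(n,i)\ne(n',j)$ and $|n-n'|$ is bounded, the left-hand side takes
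finitely many values, none of them zero. Since $\eta\to0$, this gives the disjointness and the growth of the gaps.

Convergents are best approximations, that is, $\|d\theta\|\ge\eta$ for $1\le d\le q$. Hence distinct
elements of $E_i$ differ by more than $q$. The last assertion follows, since some $E_i$ contains
at least $M+1$ of the integers $m_1,\dots,m_{kM+1}$.
\end{proof}

We normalize the absolute values of a number field so that the product formula holds, and we put
$H(\bx)=\prod_v\max_j|x_j|_v$. The theorem of Schmidt and Schlickewei reads as follows
\cite[Section~7.2]{BG}.

\begin{subspace}
Let $K$ be a number field, $S$ a finite set of places containing the Archimedean ones, and $\eps>0$.
For $v\in S$, let $L_{1,v},\dots,L_{d,v}$ be independent linear forms in $d\ge2$ variables over $K$.
The non-zero vectors $\bx$ of $S$-integers with
$\prod_{v\in S}\prod_{j=1}^d|L_{j,v}(\bx)|_v<H(\bx)^{-\eps}$ lie in finitely many hyperplanes of $K^d$.
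\end{subspace}

Suppose that $1,\xi_1,\dots,\xi_k$ are linearly dependent over $\overline\Q$. By \eqref{h}, after discarding some
indices, $\alpha=c_1h_1+\dots+c_kh_k$ is algebraic for some non-zero algebraic numbers $c_1,\dots,c_k$.
For large $q$, put $\gamma_j=c_i$ when $m_j\in E_i$. The definition of the sets $E_i$ gives
\begin{equation}\label{beta}
\beta:=\sum_{j\ge1}\gamma_j\lambda^{m_j}
=(\lambda^{-q}-1)\alpha-\sum_{i=1}^kc_i\Bigl(\frac p{1-\lambda}+\sum_{n=0}^{q-1}g_i(n)\lambda^{n-q}\Bigr).
\end{equation}
Let $K=\Q(\lambda,\alpha,c_1,\dots,c_k)$, and let $v_0$ be the place given by $K\subset\mathbb C$. Choose $S$ so that
$\lambda^{\pm1}$, $(1-\lambda)^{-1}$, $\alpha$ and the $c_i$ are $S$-integers. By \eqref{beta}, the number $\beta$ is an
$S$-integer, and there is $A>1$, independent of $q$, such that $|\lambda|_v\le A$ and $|\beta|_v\le A^q$ for all $v\in S$.

Put $B=A^{|S|}$ and define $\kappa>0$ by $|\lambda|_{v_0}=B^{-\kappa}$. Fix an integer $M\ge2/\kappa$, and set
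$t=kM$ and $m=m_{t+1}$, so that $m\ge Mq$. We keep an infinite set of $q$ on which $\gamma_1,\dots,\gamma_t$ are constant.
Consider
$$
\bx=(\lambda^{m_1},\dots,\lambda^{m_t},\beta),\qquad
L=X_{t+1}-\gamma_1X_1-\dots-\gamma_tX_t .
$$
Then $H(\bx)\le B^m$ and, by Lemma~\ref{gaps},
\begin{equation}\label{tail}
L(\bx)=\sum_{j>t}\gamma_j\lambda^{m_j}=\gamma_{t+1}\lambda^m\bigl(1+o(1)\bigr).
\end{equation}
Take $L_{t+1,v_0}=L$, and $L_{j,v}=X_j$ in all other cases. Since $\prod_{v\in S}|\lambda|_v=1$, we get
$$
\prod_{v\in S}\prod_{j=1}^{t+1}|L_{j,v}(\bx)|_v
=|L(\bx)|_{v_0}\prod_{v\in S\setminus\{v_0\}}|\beta|_v
\ll B^{q-\kappa m}\le B^{-\kappa m/2}.
$$
For large $q$, the product is therefore less than $H(\bx)^{-\kappa/3}$. So one non-zero linear form vanishes at $\bx$
for infinitely many $q$. Writing it in the basis $X_1,\dots,X_t,L$, we obtain
$$
a_1\lambda^{m_1}+\dots+a_t\lambda^{m_t}+a_{t+1}L(\bx)=0,
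$$
with fixed coefficients $a_j$, not all zero. By Lemma~\ref{gaps} and \eqref{tail}, the numbers
$\lambda^{m_1},\dots,\lambda^{m_t},L(\bx)$ are non-zero for large $q$, and the ratio of each to the preceding one tends to $0$.
The first term with a non-zero coefficient thus dominates all the others. This contradiction proves
Theorem~\ref{indep}. \qed

\medskip

Finally, Theorem~\ref{indep} and Lemma~\ref{digits} recover the extension of Theorem~\ref{main} to every algebraic
$\lambda$ in $(0,1)$, due to \cite{LOW2}. The indicator of the condition $\{n\theta\}\in J$ is
$\lf n\theta\rf-\lf n\theta-y\rf$ or $\lf n\theta\rf-\lc n\theta-y\rc+1$. So $z$ differs from
$(\lambda^{-1}-1)(h-h')$ by an element of $\Q(\lambda)$, where $h$ and $h'$ have intercepts $0$ and $-y$.
If $y\notin\Z\theta+\Z$, apply Theorem~\ref{indep} with $k=2$. Otherwise \eqref{shift} shows that $h-h'$ lies in
$(1-\lambda^{-l})h+\Q(\lambda)$ for some $l\ne0$, and the case $k=1$ applies.

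\end{document}
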